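\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\fdim}{fdim}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\title[Fano hosts for complete intersections]{Fano hosts for complete intersections\\ in Fano varieties and in products of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every smooth complete intersection of ample divisors in a rational homogeneous variety, or in a Fano variety of Picard number one and index at least two, is a Fano visitor. The same holds for all smooth complete intersections in a suitably embedded product of curves. For a smooth hypersurface of degree $d$ in $\PP^n$, we lower the dimension of the host from about $2d$ to at most $n+6\log_2d+1$.
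\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Semiorthogonal decompositions of Fano varieties often contain the derived categories of varieties which are far from being Fano. Bondal asked whether there is any restriction on the varieties that occur in this way (see \cite{BBF}).

\begin{ques}[Fano visitor problem]\label{q:bondal}
Given a smooth projective variety $Y$, can $D^b(Y)$ be embedded fully faithfully into $D^b(X)$ for some smooth Fano variety $X$?
\end{ques}

When it can, one calls $Y$ a \emph{Fano visitor} and $X$ a \emph{Fano host}. The least dimension of a Fano host is the \emph{Fano dimension} $\fdim Y$.

Kiem, Kim, Lee and Lee \cite{KKLL} proved that smooth complete intersections in $\PP^n$ are Fano visitors. For $c$ equations whose degrees have a large sum $d$, their host has dimension $2d-n-c$. They compensate for the degrees by enlarging $\PP^n$ to $\PP^{n+r}$, a step which is unavailable for most other ambient varieties. Kiem and Lee \cite[Theorem 3.1]{KL} extracted from this argument a criterion for general ambient spaces. For a complete intersection in a given Fano variety of Picard number one, it requires all degrees to be at most the index.

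Other methods have shown that the Fano visitors include all curves \cite{Na,FK}, their symmetric powers and Jacobians \cite{LM}, general Enriques surfaces \cite{Ku}, Fano varieties of lines on cubics \cite{BFR}, certain degeneracy loci \cite{Tu}, and K3 surfaces of Picard number one and genus $g\not\equiv3\pmod 4$ \cite{Ar}. These results do not pass to hypersurface sections, because a host of a variety need not be a host of its divisors.

In this paper we extend the theorem of \cite{KKLL} to much larger classes of ambient varieties, with no bound on the degrees and no genericity assumption. We begin with Fano ambient varieties.

\begin{theo}\label{t:A}
Let $S$ be a rational homogeneous variety, or a Fano variety of Picard number one and index at least two. Then every smooth complete intersection of ample divisors in $S$ is a Fano visitor.
\end{theo}

This is a special case of Theorem \ref{t:main}. That theorem shows, for instance, that if $H$ is nef and $-K_S-H$ is ample, then all smooth complete intersections of members of the systems $|dH|$, $d\ge1$, are Fano visitors. For an arbitrary Fano variety $S$, we prove that smooth complete intersections of pluri-anticanonical divisors have weak Fano hosts (Theorem \ref{t:weak}).

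The ambient variety may also be irregular and of general type.

\begin{theo}\label{t:B}
Let $S=S_1\times\cdots\times S_r$, where each $S_j$ is one of the following:
\begin{enumerate}
\item a smooth projective curve;
\item a symmetric power of a smooth projective curve of genus at least two;
\item a smooth complete intersection in a projective space;
\item a rational homogeneous variety, or a Fano variety of index at least two.
\end{enumerate}
Then there are very ample line bundles $L_j$ on $S_j$ such that every smooth complete intersection of members of the systems $|d_1L_1+\cdots+d_rL_r|$, with $d_1,\dots,d_r\ge1$, is a Fano visitor. If $S_j$ is a curve, $L_j$ can be taken to be a multiple of any prescribed ample line bundle.
\end{theo}

Our third result improves the theorem of \cite{KKLL} in projective space itself. It concerns the question on Fano dimensions raised there.

\begin{theo}\label{t:C}
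Let $Y\subset\PP^n$ be a smooth complete intersection defined by forms $f_1,\dots,f_c$ of degrees $d_1\le\cdots\le d_c$. Then
$$\fdim Y\le\dim Y+(2c+4)\log_2d_1+4\,\frac{d_1+\cdots+d_c}{d_1}.$$
If the scheme $\{f_1=\cdots=f_k=0\}$ is smooth for each $k$, as it is for general forms, then
$$\fdim Y\le\dim Y+(2c+4)\log_2d_c+2c.$$
In particular, every smooth hypersurface $Y$ of degree $d$ satisfies
$$\fdim Y\le\dim Y+6\log_2d+2.$$
\end{theo}

For example, our construction gives a smooth plane curve of degree $1024$ a host of dimension $43$, whereas the host in \cite{KKLL} has dimension $2045$. Some growth with $d$ is unavoidable (Proposition \ref{p:lower}).

All three theorems rest on a projective bundle over $S\times\PP^s$. Passing to it subtracts one copy of a line bundle $L$ from $-K_S$ and adds $s+1$ copies of a new line bundle, which can take the place of $L$ in the equations. One application gives Theorem \ref{t:A} in Picard number one, and iteration gives Theorem \ref{t:C}. For Theorem \ref{t:B} we form this bundle over a moduli space of stable pairs, and show that it has a small modification which is smooth and Fano.

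Several ingredients come from earlier work. Our test for full faithfulness is the one used by Bondal and Orlov for standard flips \cite{BO}. Towers of projective bundles are a known source of Fano varieties of large degree (see \cite{De}). The embeddings of derived categories of symmetric powers into those of moduli spaces of pairs are also known (see \cite{BFR,TT}). The small modification is a variant of the master spaces of \cite{Th2,BDW}. We do not settle Question \ref{q:bondal} in general. Some remaining questions are collected in \S\ref{s6}.

\medskip
\noindent\textbf{Notation}. We work over $\CC$. Varieties are irreducible and Fano varieties are smooth. The index of a Fano variety is the largest integer dividing its canonical class in the Picard group. Line bundles are written additively, and pullbacks along evident projections are omitted. We write $D^b(X)$ for the bounded derived category of coherent sheaves.

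\section{Preliminaries}\label{s2}

\subsection{Fully faithful functors}

All our embeddings come from the following configuration.

\begin{defi}
Let $S$ and $P$ be smooth projective varieties. A \emph{link} from $S$ to $P$ is a smooth closed subvariety $\iota:W\hookrightarrow P$ together with a smooth surjective morphism $p:W\to S$ such that every fiber $\Phi$ of $p$ satisfies
$$H^*(\Phi,\cO_\Phi)=\CC,\qquad H^*(\Phi,\wedge^kN_{W/P}|_\Phi)=0\quad\text{for all }k\ge1.$$
\end{defi}

By the K\"unneth formula, a product of links is a link.

\begin{lemm}[cf. \cite{BO}]\label{l:ff}
For a link $(W,p)$, the functor $\iota_*p^*:D^b(S)\to D^b(P)$ is fully faithful.
\end{lemm}

\begin{proof}
The right adjoint is $Rp_*\iota^!$. Let $V$ be a vector bundle on $S$. The $k$-th cohomology sheaf of $\iota^!\iota_*p^*V$ is $p^*V\otimes\wedge^kN_{W/P}$, and the unit $p^*V\to\iota^!\iota_*p^*V$ is an isomorphism in degree zero. By base change, $Rp_*\cO_W=\cO_S$ and $Rp_*\wedge^kN_{W/P}=0$ for $k\ge1$. Hence the unit $V\to Rp_*\iota^!\iota_*p^*V$ is an isomorphism. This suffices because vector bundles generate $D^b(S)$.
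\end{proof}

\subsection{Complete intersections}

Sections $f_1,\dots,f_c$ of line bundles on a smooth variety are \emph{transversal} if their differentials are linearly independent at every common zero. By a \emph{smooth complete intersection} we mean a connected component of the common zero locus of transversal sections. The individual divisors $\{f_i=0\}$ may be singular.

\begin{lemm}\label{l:ext}
Let $(W,p)$ be a link from $S$ to $P$, and let $Y\subset S$ be a smooth complete intersection defined by $f_i\in H^0(S,L_i)$, $1\le i\le c$. Suppose that $p^*L_i$ extends to a line bundle $\tilde L_i$ on $P$ and that $p^*f_i$ extends to $F_i^0\in H^0(P,\tilde L_i)$. Let $J\subset\{1,\dots,c\}$ be a possibly empty subset such that
\begin{enumerate}
\item the sections $F_i^0$, $i\in J$, are transversal;
\item for $i\notin J$, the space $V_i=H^0(P,\tilde L_i\otimes I_W)$ has no base point outside $W$.
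\end{enumerate}
Put $F_i=F_i^0$ for $i\in J$, and choose general $F_i\in F_i^0+V_i$ for $i\notin J$. Then $F_1,\dots,F_c$ are transversal. If $X$ is the component of their zero locus containing $p^{-1}(Y)$, then $p^{-1}(Y)$ is a link from $Y$ to $X$. In particular $D^b(Y)$ embeds into $D^b(X)$.
\end{lemm}

\begin{proof}
The restrictions $F_i|_W=p^*f_i$ are transversal because $p$ is smooth. Hence the $F_i$ are transversal along $W$, and their zero locus meets $W$ transversally. Outside $W$, transversality follows from Bertini's theorem on the smooth locus $\{F_i=0,\ i\in J\}\setminus W$. Finally, the normal bundle of $p^{-1}(Y)$ in $X$ is the restriction of $N_{W/P}$, so the conditions on the fibers are unchanged.
\end{proof}

\subsection{Stable pairs}

The following results of Thaddeus are needed only in \S\ref{s5}. Let $C$ be a smooth projective curve of genus $g\ge2$, and let $C_i$ be its $i$-th symmetric power. Fix a line bundle $\Lambda$ of degree $d\ge3$ on $C$, and put
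$$n=d+g-2,\qquad w=\lfloor(d-1)/2\rfloor.$$

\begin{theo}[{\cite[\S3 and \S\S5--7]{Th1}}]\label{t:thaddeus}
The moduli spaces $M_1,\dots,M_w$ of stable pairs of rank two and determinant $\Lambda$ are smooth projective $n$-folds with the following properties.
\begin{enumerate}
\item $M_1$ is the blowup of $\PP^n$ along $C$, embedded by $|K_C+\Lambda|$. Let $A$ be the hyperplane class and $E$ the exceptional divisor, and put
$$B=A-E,\qquad D_i=A+(i-1)B.$$
\item $M_i$ contains a $\PP^{n-2i}$-bundle $p_i:W_i\to C_i$, whose normal bundle restricts to $\cO(-1)^{\oplus i}$ on each fiber. We have $W_1=E$. For $i\ge2$, $M_i\setminus W_i$ is isomorphic to an open subset of $M_{i-1}$ with complement of codimension at least two. Thus $\Pic M_i=\ZZ A\oplus\ZZ B$ for every $i$.
\item $-K_{M_i}=3A+(n-2)B$. For $i<w$, the nef cone of $M_i$ is spanned by $D_i$ and $D_{i+1}$.
\item $B$ restricts to $\cO(1)$ on the fibers of $p_i$, and $D_i|_{W_i}=p_i^*\cL_i$ for an ample line bundle $\cL_i$ on $C_i$. In particular $\cL_1=K_C+\Lambda$.
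\end{enumerate}
\end{theo}

In \cite{Th1}, our $W_i$ is $\PP W_i^+$ and our $mA+tB$ is $\cO_i(m,t)$. The bundle $\cL_i$ is computed there on the flipped locus $\PP W_i^-\subset M_{i-1}$. This gives (4), since the two pullbacks of $D_i$ to the common blowup agree. The class of $\cL_i$ is $(d-2i)\eta+2\theta$, where $\eta$ is the ample class of $C_{i-1}\subset C_i$ and $\theta$ is the pullback of the theta class. Hence $\cL_i$ is ample.

\section{Complete intersections in Fano varieties}\label{s3}

In this section we prove the following general form of Theorem \ref{t:A}.

\begin{theo}\label{t:main}
Let $S$ be a Fano variety, and let $H_1,\dots,H_r$ be nef line bundles such that $-K_S-H_1-\cdots-H_r$ is ample. Let $Y\subset S$ be a smooth complete intersection defined by sections of
$$L_i=d_{i1}H_1+\cdots+d_{ir}H_r,\qquad 1\le i\le c,$$
where all $d_{ij}\ge1$. If $r\ge2$, assume that every $d_{ij}H_j$ is globally generated. Then $Y$ has a Fano host of dimension $\dim Y+2\sum_{i,j}d_{ij}$.
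\end{theo}

\subsection{Construction}\label{s3.1}

Let $L$ be a line bundle on a smooth projective variety $S$, and let $s\ge1$. Denote by $h$ the hyperplane class of $\PP^s$ and by $v_0,\dots,v_s$ its coordinates. Define
$$q:S[L,s]\longrightarrow S\times\PP^s$$
to be the $\PP^s$-bundle whose relative hyperplane bundle $\xi$ satisfies $q_*\xi=h^{\oplus s}\oplus L$. It has dimension $\dim S+2s$. The summands give fiber coordinates
$$u_1,\dots,u_s\in H^0(\xi-h),\qquad e\in H^0(\xi-L).$$
The Euler sequence shows that
\begin{equation}\label{e:K}
-K_{S[L,s]}=-K_S-L+(s+1)\xi+h.
\end{equation}

Let $W=\{u_1=\cdots=u_s=0\}\cong S\times\PP^s$. The section $e$ does not vanish on $W$, so it identifies $\xi|_W$ with $L$. The normal bundle of $W$ is therefore $(L-h)^{\oplus s}$. Since $\cO(-1),\dots,\cO(-s)$ have no cohomology on $\PP^s$, the projection $W\to S$ is a link from $S$ to $S[L,s]$.

\begin{lemm}\label{l:pos}
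\begin{enumerate}
\item If $a\ge1$ and $aL$ is globally generated, then so is $a\xi$.
\item If $L$ is nef, then $\xi$ is nef, and $D+a\xi+h$ is ample for every ample $\QQ$-divisor $D$ on $S$ and every rational $a>0$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), use the sections $(v_\alpha u_\beta)^a$ outside $W$, and the sections $e^af$ with $f\in H^0(S,aL)$ on $W$. For (2), $\xi$ is nef because $h^{\oplus s}\oplus L$ is a sum of nef line bundles. As $D+h$ is ample on $S\times\PP^s$ and $\xi$ is $q$-ample, $D+\epsilon\xi+h$ is ample for small $\epsilon>0$. Now add the nef class $(a-\epsilon)\xi$.
\end{proof}

The next lemma replaces $L$ by $\xi$ in the equations of a complete intersection.

\begin{lemm}\label{l:step}
Let $Y\subset S$ be a smooth complete intersection defined by sections $f_i$ of $a_iL+N_i$, where $a_i\ge0$. Put $J=\{i:a_i=0\}$. Assume that the $f_i$ with $i\in J$ are transversal and that $N_i$ is globally generated for $i\notin J$. Then there is a smooth complete intersection $X\subset S[L,s]$, defined by sections $F_i$ of $a_i\xi+N_i$, such that $Y\times\PP^s\subset W$ is a link from $Y$ to $X$.

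Moreover, we may arrange that $(F_i)_{i\in I}$ is transversal for every $I\supset J$ for which $(f_i)_{i\in I}$ is transversal.
\end{lemm}

\begin{proof}
Apply Lemma \ref{l:ext} with $F_i^0=e^{a_i}f_i$. Condition (1) holds because $S[L,s]\to S$ is smooth. Condition (2) holds because $V_i$ contains $(v_\alpha u_\beta)^{a_i}H^0(S,N_i)$ for all $\alpha,\beta$. For the last assertion, apply the same lemma to each of the finitely many subcollections in question.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:A}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $s_j=\sum_id_{ij}$, $P_0=S$ and $P_j=P_{j-1}[H_j,s_j]$. Let $\xi_j$ and $h_j$ be the classes introduced at the $j$-th step. At that step apply Lemma \ref{l:step} with
$$a_i=d_{ij},\qquad N_i=\sum_{l<j}d_{il}\xi_l+\sum_{l>j}d_{il}H_l.$$
The set $J$ is empty. The bundle $N_i$ is trivial if $r=1$, and is globally generated by Lemma \ref{l:pos}(1) otherwise.

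After $r$ steps we have a smooth complete intersection $X\subset P_r$, defined by sections of the bundles $\sum_jd_{ij}\xi_j$, and a fully faithful functor $D^b(Y)\to D^b(X)$. Its dimension is $\dim Y+2\sum s_j$. By \eqref{e:K} and adjunction, $-K_X$ is the restriction of
$$\Big(-K_S-\sum_jH_j\Big)+\sum_j(\xi_j+h_j).$$
This class is ample on $P_r$, by $r$ applications of Lemma \ref{l:pos}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
If $S$ has Picard number one, apply Theorem \ref{t:main} to the ample generator of $\Pic S$. If $S$ is rational homogeneous, let $H_1,\dots,H_r$ be the basis of $\Pic S$ given by fundamental weights. These bundles are globally generated, and $\sum d_jH_j$ is ample exactly when all $d_j\ge1$. The coefficient of $H_j$ in $-K_S$ is the anticanonical degree of the corresponding Schubert line. It is at least two because $T_S$ is globally generated. Hence $-K_S-\sum H_j$ is ample and Theorem \ref{t:main} applies.
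\end{proof}

\subsection{Arbitrary Fano ambient varieties}

Without the hypothesis on $-K_S-H$, the construction still gives a smooth log Fano host. Recall that a smooth projective variety is \emph{weak Fano} if its anticanonical class is nef and big.

\begin{theo}\label{t:weak}
Let $S$ be any Fano variety and $H$ a nef line bundle. Let $Y\subset S$ be a smooth complete intersection defined by sections of $d_1H,\dots,d_cH$, with $d_i\ge1$. Then $D^b(Y)$ embeds into $D^b(X)$ for a smooth projective variety $X$ with a smooth divisor $\Delta$ such that $-K_X-(1-\epsilon)\Delta$ is ample for small $\epsilon>0$. If $-K_S-H$ is nef, for example if $H=-K_S$, then $X$ is weak Fano.
\end{theo}

\begin{proof}
Take $X\subset S[H,s]$ from Lemma \ref{l:step}, with $s=\sum d_i$, and put $\Delta=X\cap\{e=0\}$. The smooth divisor $\{e=0\}$ is disjoint from $W$, so $\Delta$ is a smooth divisor on $X$ by Bertini's theorem. Its class is $\xi-H$, and $-K_X=(-K_S-H)+\xi+h$. Thus
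$$-K_X-(1-\epsilon)\Delta=(-K_S-\epsilon H)+\epsilon\xi+h,$$
which is ample for small rational $\epsilon>0$ by Lemma \ref{l:pos}. In particular $-K_X$ is big. It is nef if $-K_S-H$ is nef.
\end{proof}

\section{Fano dimension}\label{s4}

\subsection{Construction}

We now apply the construction of \S\ref{s3.1} repeatedly, halving the degrees at each step.

\begin{prop}\label{p:log}
Let $S$ be a Fano variety with a globally generated line bundle $H$ such that $-K_S-H$ is ample. Let $Y\subset S$ be a smooth complete intersection defined by $f_i\in H^0(S,d_iH)$, where $1\le d_1\le\cdots\le d_c$. Let $\ell\ge0$ be an integer with $2^\ell\le d_c$. Assume that, for each $k\le\ell$, the sections $f_i$ with $d_i<2^k$ are transversal. Write
$$d_i=\sum_{k=0}^{\ell}\epsilon_{ik}2^k,\qquad \epsilon_{ik}\in\{0,1\}\ \text{ for }k<\ell,\qquad\epsilon_{i\ell}=\lfloor d_i/2^\ell\rfloor.$$
Then $Y$ has a Fano host of dimension $\dim Y+4\ell+2\sum_{i,k}\epsilon_{ik}$.
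\end{prop}

\begin{proof}
Put $c_k=\sum_i\epsilon_{ik}$. Let $s_k=c_k+2$ for $k<\ell$, and let $s_\ell=c_\ell\ge1$. Define
$$P_0=S[H,s_0],\qquad P_k=P_{k-1}[2\xi_{k-1},s_k]\quad(1\le k\le\ell),$$
where $\xi_k,h_k$ denote the new classes on $P_k$. All the $\xi_k$ are globally generated by Lemma \ref{l:pos}. Put $J_k=\{i:d_i<2^k\}$.

We construct smooth complete intersections $X_k\subset P_k$, defined by sections of
$$L_i^{(k)}=\lfloor d_i/2^k\rfloor\,\xi_k+\sum_{l<k}\epsilon_{il}\xi_l,$$
such that $D^b(Y)$ embeds into $D^b(X_k)$ and the equations indexed by $J_m$ are transversal for $k<m\le\ell$. Lemma \ref{l:step} gives $X_0$. For the induction step, note that
$$L_i^{(k-1)}=\lfloor d_i/2^k\rfloor\,(2\xi_{k-1})+\sum_{l<k}\epsilon_{il}\xi_l.$$
So Lemma \ref{l:step} applies to $X_{k-1}$ with $J=J_k$. Its last assertion preserves transversality for the sets $J_m\supset J_k$.

We have $\sum_iL_i^{(\ell)}=\sum_kc_k\xi_k$, while \eqref{e:K} gives
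$$-K_{P_\ell}=-K_S-H+\sum_{k=0}^\ell\big((c_k+1)\xi_k+h_k\big).$$
Hence $-K_{X_\ell}$ is the restriction of $(-K_S-H)+\sum_k(\xi_k+h_k)$, which is ample by Lemma \ref{l:pos}. Finally $\dim X_\ell=\dim Y+2\sum s_k$.
\end{proof}

\subsection{Proof of Theorem \ref{t:C}}

Apply Proposition \ref{p:log} to $S=\PP^n$ and $H=\cO(1)$. For $\ell=\lfloor\log_2d_1\rfloor$ the transversality hypothesis is vacuous, and
$$\sum_{i,k}\epsilon_{ik}\le c\ell+2\,\frac{d_1+\cdots+d_c}{d_1}.$$
This gives the first bound. If the partial intersections are smooth, we may take $\ell=\lfloor\log_2d_c\rfloor$. Then $\sum\epsilon_{ik}\le c(\ell+1)$, which gives the second bound. \qed

\medskip
In this case $P_\ell$ is a smooth toric Fano variety. So the host of a hypersurface in $\PP^n$ is a hypersurface in a smooth toric Fano variety.

\subsection{A lower bound}

For comparison, we record what the effective boundedness of Fano varieties gives in the other direction.

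\begin{prop}\label{p:lower}
Fix $n\ge2$. A smooth hypersurface $Y\subset\PP^n$ of degree $d$ satisfies $\fdim Y\ge(1-o(1))\log_2\log d$ as $d\to\infty$.
\end{prop}

\begin{proof}
Let $X$ be a Fano host of dimension $N$. By the additivity of Hochschild homology (see \cite{KL}), the total Betti number $b(X)$ is at least $b(Y)\ge\binom{d-1}{n}$.

By \cite{KMM} (see also \cite[V.2]{Ko2}), we have $\log\big((-K_X)^N\big)\le2^NN^{O(1)}$. By \cite{Ko1}, $-mK_X$ is very ample for some $m\le N^{O(N)}$. So $X$ embeds into $\PP^{2N+1}$ with a degree $\delta$ such that $\log\delta\le2^NN^{O(1)}$. It is cut out there, as a set, by forms of degree $\delta$. Milnor's bound \cite{Mi} gives $b(X)\le(2\delta)^{O(N)}$. Therefore $\log d\le2^NN^{O(1)}$ for large $d$.
\end{proof}

\section{Complete intersections in products of curves}\label{s5}

To prove Theorem \ref{t:B}, we transfer the equations from $S$ to a Fano variety on which Theorem \ref{t:main} can be used. The next definition lists what this requires.

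\begin{defi}\label{d:pol}
Let $L$ be a line bundle on a smooth projective variety $S$. A \emph{polarized Fano host} of $(S,L)$ is a Fano variety $X$, with a nef line bundle $H$ and a link $(W,p)$ from $S$ to $X$, such that
\begin{enumerate}
\item $-K_X-H$ is ample and $H|_W\cong p^*L$;
\item for all $k\gg0$, the restriction map $H^0(X,kH)\to H^0(W,kH)=H^0(S,kL)$ is surjective, and its kernel has no base point outside $W$.
\end{enumerate}
\end{defi}

\begin{prop}\label{p:prod}
Suppose that $(S_1,L_1),\dots,(S_r,L_r)$ have polarized Fano hosts. Then there is an integer $m$ such that every smooth complete intersection $Y\subset\prod S_j$ defined by sections of $\sum_jd_{ij}L_j$, with all $d_{ij}\ge m$, is a Fano visitor.
\end{prop}

\begin{proof}
Let $(X_j,H_j)$ be the hosts. Choose $m\ge1$ so that, for all $j$ and all $k\ge m$, condition (2) holds and $kH_j$ is globally generated. The latter is possible by the base point free theorem. Let $W\subset X=\prod X_j$ be the product of the links.

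By the K\"unneth formula, the $i$-th equation of $Y$ extends to a section of $\tilde L_i=\sum_jd_{ij}H_j$. A point $x\in X\setminus W$ has some coordinate $x_j$ outside the $j$-th link. Take a section of $d_{ij}H_j$ which vanishes on that link but not at $x_j$, and multiply it by sections of $d_{il}H_l$, $l\ne j$, which do not vanish at $x_l$. This shows that $H^0(X,\tilde L_i\otimes I_W)$ has no base point outside $W$.

By Lemma \ref{l:ext}, $D^b(Y)$ embeds into $D^b(Y')$ for a smooth complete intersection $Y'\subset X$ defined by sections of the $\tilde L_i$. Since $-K_X-\sum H_j$ is ample, $Y'$ is a Fano visitor by Theorem \ref{t:main}.
\end{proof}

\begin{exam}\label{ex}
(a) If $L$ is nef and $-K_S-L$ is ample, then $X=W=S$ is a polarized Fano host of $(S,L)$. An ample $L$ with this property exists if $S$ is Fano of index at least two. It also exists if $S$ is rational homogeneous: take the sum of the fundamental weights.

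(b) Let $S\subset\PP^n$ be a smooth complete intersection of positive dimension and degrees $d_1,\dots,d_c$, and let $L=\cO(1)$. Lemma \ref{l:step}, with $s=1+\sum d_i$, gives $X\subset\PP^n[L,s]$ with $-K_X=nL+2\xi+h$. Then $(X,\xi)$, with the link $S\times\PP^s$, is a polarized Fano host of $(S,L|_S)$. Condition (1) follows from Lemma \ref{l:pos}. For (2), use the sections $e^kf$ with $f\in H^0(\PP^n,\cO(k))$, and the sections $(v_\alpha u_\beta)^k$.
\end{exam}

The main work lies in the following case.

\begin{prop}\label{p:curve}
Let $C$ be a smooth projective curve of genus $g\ge2$ and let $j\ge1$. Choose an integer $b\ge g+2$ with $b>j$, and a line bundle $\Lambda$ of degree $d=3b-g+1$. Then the pair $(C_j,\cL_j)$ of Theorem \ref{t:thaddeus} has a polarized Fano host.
\end{prop}

We keep these choices until the end of \S\ref{s5.3}. They give
\begin{equation}\label{e:num}
n=3b-1,\qquad b<w,\qquad -K_{M_i}=3D_b.
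\end{equation}

\subsection{The Cox ring of the spaces of pairs}\label{s5.1}

The class $D_b$ is nef on $M_b$. It is big because it is a positive combination of an ample class of $M_{b-1}$ and an ample class of $M_b$. Thus $M_b$ is weak Fano, and hence a Mori dream space by \cite[Corollary 1.3.2]{BCHM}. By \cite{HK}, every nef line bundle on each $M_i$ is semiample, and the common Cox ring
$$R=\bigoplus_{D\in\ZZ A\oplus\ZZ B}R_D,\qquad R_D=H^0(M_i,D),$$
is finitely generated. The torus $T$ with character group $\ZZ A\oplus\ZZ B$ acts on the normal affine variety $Z=\Spec R$.

For a rational class $\gamma$, let $Z(\gamma)\subset Z$ be the union of the open sets $\{\rho\ne0\}$ with $\rho\in R_{k\gamma}$ and $k>0$. If $\gamma$ is semiample on $M_i$ and defines the contraction $\pi:M_i\to M_\gamma$, then
\begin{equation}\label{e:spec}
Z(\gamma)=\Spec_{M_\gamma}\bigoplus_D\pi_*\cO(D).
\end{equation}
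Indeed, $R[1/\rho]=\bigoplus_DH^0(M_i\setminus\{\rho=0\},D)$, and $M_i\setminus\{\rho=0\}$ is the preimage of an affine open subset of $M_\gamma$.

In particular, for $\gamma$ ample on $M_i$, the set $Z_i=Z(\gamma)$ is a $T$-torsor over $M_i$. It is independent of $\gamma$, and its complement in $Z$ has codimension at least two (see \cite[\S1.6]{ADHL}). We also put $U_i=Z(D_i)$. For $2\le i\le b$ we have $U_i\supset Z_{i-1}\cup Z_i$, because $D_i$ is semiample on both $M_{i-1}$ and $M_i$.

The second part of the next lemma is a counterpart, for the Cox ring, of the smoothness of the stack of semistable pairs \cite[\S3]{TT}.

\begin{lemm}\label{l:wall}
Let $1\le i\le b$, and let $\pi:M_i\to\bar M$ be the contraction defined by $D_i$.
\begin{enumerate}
\item The map $\pi|_{W_i}$ is $p_i$ followed by a closed embedding $C_i\subset\bar M$. We have $\pi^{-1}(C_i)=W_i$ as sets, and $\pi$ is an isomorphism outside $W_i$. The bundle $D_i$ is the pullback of an ample line bundle on $\bar M$.
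\item $U_i$ is smooth, and the stabilizer in $T$ of each of its points lies in the kernel of the character $D_i$.
\end{enumerate}
\end{lemm}

\begin{proof}
We first show that a curve $\Gamma$ contracted by $\pi$ lies in $W_i$. This is clear for $i=1$, so let $i\ge2$. We have $D_i\cdot\Gamma=0$, and $D_i+\frac12B$ is ample on $M_i$. Hence $(D_i-\frac12B)\cdot\Gamma<0$. But $D_i-\frac12B$ is ample on $M_{i-1}$, so its stable base locus on $M_i$ lies in $W_i$. Thus $\Gamma\subset W_i$.

As $\cL_i$ is ample, the positive dimensional fibers of $\pi$ are, as sets, exactly the fibers of $p_i$. So $C_i\to\bar M$ is injective, and $\pi$ is an isomorphism outside $W_i$ by Zariski's main theorem. Over $\bar M\setminus\pi(W_i)$, the variety $U_i$ is a $T$-torsor over a smooth base.

Now fix a fiber $\Phi\cong\PP^{n-2i}$ of $p_i$, with ideal sheaf $I\subset\cO_{M_i}$, and put $o=\pi(\Phi)$. We have $n-2i\ge b-1\ge2$, so every line bundle on $\Phi$ has vanishing $H^1$. The conormal sequence of $\Phi\subset W_i\subset M_i$ therefore splits:
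$$I/I^2\cong\cO_\Phi^{\oplus i}\oplus\cO_\Phi(1)^{\oplus i}.$$
Consequently $H^1(\Phi,\cO(D)\otimes I^k/I^{k+1})=0$ for all $D$ and $k$. By the theorem on formal functions, the completion of $\pi_*\cO(D)$ at $o$ has a complete filtration with graded pieces
\begin{equation}\label{e:gr}
H^0\big(\Phi,\cO(D)\otimes\Sym^k(I/I^2)\big),\qquad k\ge0.
\end{equation}

Taking $D=D_i$ and $k=0$, we see that a trivialization of $D_i|_\Phi$ extends to the preimage of a neighborhood of $o$. So $D_i$ descends to a line bundle on $\bar M$, which is ample by the definition of $\pi$. Taking $D=0$ and $k=1$, we find $i$ functions near $o$ whose pullbacks to $C_i$ are local coordinates. So $C_i\to\bar M$ is a closed embedding. This proves (1).

The classes $D_i$ and $B$ form a basis of the character group of $T$. By \eqref{e:spec}, $U_i$ is therefore, locally over $\bar M$, the product of $\CC^*$ and
$$Q=\Spec_{\bar M}\bigoplus_{t\in\ZZ}\pi_*\cO(tB),$$
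with $T$ acting on the factor $\CC^*$ through $D_i$. This gives the assertion on stabilizers. It remains to show that the variety $Q$, of dimension $n+1$, is smooth over $o$.

Let $\hat R_t$ be the completion of $\pi_*\cO(tB)$ at $o$. The sum of the spaces \eqref{e:gr}, over all $D=tB$ and all $k$, is a polynomial ring. Its generators are
$$x_1,\dots,x_i,\qquad y_0,\dots,y_{n-2i},\qquad z_1,\dots,z_i,$$
in bidegrees $(t,k)=(0,1)$, $(1,0)$ and $(-1,1)$ respectively. Lift them to $\hat R_0$, $\hat R_1$ and $\hat R_{-1}$. By successive approximation, every element of $\hat R_t$ is a convergent series in the monomials $x^\alpha y^\beta z^\gamma$ with $|\beta|-|\gamma|=t$. Hence the lifts generate the kernel of
$$\bigoplus_t\hat R_t\longrightarrow\bigoplus_tH^0(\Phi,\cO(t))=\CC[y]\longrightarrow\CC,$$
where the last map sets $y=0$. This kernel is the maximal ideal of a $\CC^*$-fixed point of $Q$ over $o$. It has $i+(n-2i+1)+i=n+1$ generators, so $Q$ is smooth at that point.

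Finally, $Q\to\bar M$ is a good quotient by $\CC^*$, so the fixed point lies in the closure of every orbit over $o$. The singular locus of $Q$ is closed and invariant. It therefore misses the fiber over $o$.
\end{proof}

\subsection{Construction}\label{s5.2}

Put $s=3(b-j)-1$. Our host will be a small modification of $M_j[-B,s]$.

Let $G$ be the variety obtained by applying the construction of \S\ref{s3.1}, with this $s$, to a point. It is the quotient of $(\CC^{s+1}\setminus0)\times(\CC^{s+1}\setminus0)$, with coordinates $v$ and $(u,e)$, by $(\CC^*)^2$. Extend the grading of $R$ to a grading of $R[v,u,e]$ by $\ZZ A\oplus\ZZ B\oplus\ZZ\xi\oplus\ZZ h$, by setting
$$\deg v_\alpha=h,\qquad\deg u_\beta=\xi-h,\qquad\deg e=\xi+B.$$
This defines an action of $T$ on $Z\times G$. Each degree defines a $T$-linearized line bundle, whose invariant sections are the elements of $R[v,u,e]$ of that degree. By construction,
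\begin{equation}\label{e:bundle}
(Z_j\times G)/T=M_j[-B,s].
\end{equation}
Define
$$H=D_b+(b-j)\xi,\qquad\kappa_m=mH+B+h\quad(m\ge2).$$
The line bundle underlying $\kappa_m$ is pulled back from the ample bundle $m(b-j)\xi+h$ on $G$. Put $U=U_{j+1}\cup\cdots\cup U_b$, so that $U$ contains $Z_j,\dots,Z_b$.

\begin{lemm}\label{l:ss}
For every $m\ge2$, the $\kappa_m$-semistable locus of $Z\times G$ is
$$\Omega=\big(Z_j\times\{u=0\}\big)\cup\big(U\times\{u\ne0,\ e\ne0\}\big)\cup\big(Z_b\times\{e=0\}\big).$$
It is smooth, and $T$ acts freely on it.
\end{lemm}

\begin{proof}
For $l\ge1$, the invariant sections of $l\kappa_m$ are spanned by the products $\rho\,e^\tau\mu(u)\nu(v)$. Here $0\le\tau\le lm(b-j)$, the monomial $\mu$ has degree $lm(b-j)-\tau$, the monomial $\nu$ has degree $l+\deg\mu$, and
$$\rho\in R_{lm(A+\lambda B)},\qquad\lambda=b-1+\frac1m-\frac{\tau}{lm}.$$
As $l$ and $\tau$ vary, $\lambda$ runs through the rational numbers in the interval
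$$\Big[\,j-1+\frac1m,\ b-1+\frac1m\,\Big].$$
Where $u=0$, only the left endpoint can give a nonvanishing section. Where $e=0$, only the right endpoint can. At the remaining points of $G$, every $\lambda$ is available. Now $Z(A+\lambda B)$ equals $Z_i$ for $i-1<\lambda<i$, and equals $U_i$ for $\lambda=i-1$. This gives the description of the semistable locus.

The set $\Omega$ is open in $U\times G$, which is smooth by Lemma \ref{l:wall}. The torus acts freely on $Z_j$ and on $Z_b$. At a point of $\Omega$ with $u\ne0$ and $e\ne0$, some function $e/(v_\alpha u_\beta)$ is defined and nonzero, and it has degree $B$. So the stabilizer lies in $\ker B$. By Lemma \ref{l:wall} it also lies in $\ker D_i$ for some $i$. Since $B$ and $D_i$ generate the character group, the stabilizer is trivial.
\end{proof}

We define $X=\Omega/T$. As a geometric invariant theory quotient, $X$ is projective over $\Spec R_0$, which is a point. Since the action is free, $\Omega\to X$ is a $T$-torsor. Thus $X$ is a smooth projective variety, and all the linearized line bundles above descend to it. Each $\kappa_m$ with $m\ge2$ is ample on $X$. Letting $m\to\infty$, we see that $H$ is nef.

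\subsection{Proof of Proposition \ref{p:curve}}\label{s5.3}

We check that $(X,H)$ satisfies Definition \ref{d:pol}.

\smallskip
\emph{The anticanonical class.} The open sets $\Omega$ and $Z_j\times G$ both contain $(Z_j\cap Z_b)\times G$, whose complement in $Z\times G$ has codimension at least two. By \eqref{e:bundle}, $X$ and $M_j[-B,s]$ are isomorphic in codimension one. Hence \eqref{e:K} and \eqref{e:num} give
$$-K_X=3D_b+B+3(b-j)\xi+h=\kappa_3.$$
So $X$ is Fano, and $-K_X-H=\kappa_2$ is ample.

\smallskip
\emph{The link.} By Lemma \ref{l:ss}, the subvariety $\{u=0\}\subset X$ is $M_j\times\PP^s$. On it, $e$ identifies $\xi$ with $-B$. Its normal bundle is therefore $(-B-h)^{\oplus s}$, and $H$ restricts to $D_b-(b-j)B=D_j$. Let
$$W=W_j\times\PP^s\subset M_j\times\PP^s,$$
with its projection $p$ to $C_j$. Then $H|_W=p^*\cL_j$.

On a fiber $\PP^{n-2j}\times\PP^s$ of $p$, the bundle $N_{W/X}$ is an extension of $\cO(-1,-1)^{\oplus s}$ by $\cO(-1,0)^{\oplus j}$. Its exterior powers of positive degree are filtered by line bundles
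$$\cO(-\alpha-\beta,-\beta),\qquad0\le\alpha\le j,\quad0\le\beta\le s,\quad(\alpha,\beta)\ne(0,0).$$
If $\beta>0$, such a bundle has no cohomology because of the second factor. If $\beta=0$, it has none because $1\le\alpha\le j\le n-2j$. Hence $(W,p)$ is a link.

\smallskip
\emph{Sections.} For $j\le i\le b$ and $\rho\in R_{kD_i}$, the product
\begin{equation}\label{e:sec}
\rho\,e^{k(b-i)}(v_\alpha u_\beta)^{k(i-j)}
\end{equation}
is a section of $kH$. The case $i=j$ shows that every section of $kD_j$ on $M_j$ extends from $M_j\times\PP^s$ to $X$. By Lemma \ref{l:wall}(1) and Serre's theorems on $\bar M$, for $k\gg0$ the map $H^0(M_j,kD_j)\to H^0(C_j,k\cL_j)$ is surjective and its kernel has no base point outside $W_j$. This proves the required surjectivity, and the condition on base points along $\{u=0\}$.

Consider now a point of $\Omega$ with $u\ne0$, and let $z\in Z$ be its first coordinate. Then $z\in U_i$ for some $i$ with $j<i\le b$, and we may take $i=b$ if $e=0$. By Lemma \ref{l:wall}(1) and \eqref{e:spec}, for $k\gg0$ the elements of $R_{kD_i}$ have no common zero on $U_i$. So one of the sections \eqref{e:sec} is nonzero at our point. It vanishes on $W$ because $i>j$. This completes the proof. \qed

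\subsection{Proof of Theorem \ref{t:B}}

By Example \ref{ex} and Proposition \ref{p:curve}, each factor $S_j$ carries an ample line bundle $L_j^0$ such that $(S_j,L_j^0)$ has a polarized Fano host. Here curves of genus zero and one are covered by Example \ref{ex}, as $\PP^1$ and as plane cubics. By Proposition \ref{p:prod}, any sufficiently large multiples $L_j$ of the $L_j^0$ have the required property.

For a curve of genus $g$, the bundle $L^0$ can be any line bundle of degree $\delta$, where $\delta=1$ for $g=0$, $\delta=3$ for $g=1$, and $\delta=3b+g-1$ for $g\ge2$. Let $L$ be a prescribed line bundle of degree $a>0$. Since $\Pic^0$ is divisible, we can choose $L^0$ of degree $\delta$ with $aL^0\cong\delta L$. Then the multiples of $aL^0$ are multiples of $L$. \qed

\section{Questions and problems}\label{s6}

The host in Theorem \ref{t:weak} is not Fano when $H=-K_S$ and $S$ has positive dimension, provided that $\Delta$ is nonempty. Indeed, its anticanonical class is trivial along the copies of $S$ in $\Delta$. So the following strengthening of Theorem \ref{t:A} is not reached by our construction.

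\begin{ques}
Is every smooth complete intersection of ample divisors in an arbitrary Fano variety a Fano visitor?
\end{ques}

In Theorem \ref{t:B} we cut only by external products of line bundles. It would be interesting to allow other classes, such as the diagonal of $C\times C$, and to find further factors.

\begin{ques}
Which polarized varieties have polarized Fano hosts? Do Jacobians have them, for some multiple of the theta divisor?
\end{ques}

Finally, Theorem \ref{t:C} and Proposition \ref{p:lower} leave a gap between the upper and lower bounds.

\begin{ques}
Does the Fano dimension of a general plane curve of degree $d$ grow like $\log d$? Does the second bound of Theorem \ref{t:C} hold, up to a constant factor, when the partial intersections are singular?
\end{ques}

\end{document}
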